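\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\SG{{\mathfrak S}}
\def\des{{\rm des}}
\def\<{\langle}
\def\>{\rangle}
\def\qed{\hfill$\square$}

\title{\bf Real Zeros of the Descent Polynomials of Derangements and Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent
{\bf Abstract: } We prove the conjecture of Fu, Lin and Zeng that the
descent polynomial of derangements has only real zeros. The same is shown
for every conjugacy class in which no cycle length greater than $1$ is
repeated.\par}

\section{Introduction}

Fu, Lin and Zeng \cite{FLZ} showed that the distribution of descents over
derangements is unimodal, and conjectured that its generating polynomial
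has only real zeros. For the whole symmetric group, this is a classical
property of the Eulerian polynomials. Much less is known once the cycle type
is constrained. Descents are asymptotically normal on conjugacy classes
\cite{Fu,KL}, and on involutions their distribution is unimodal \cite{GZ}
but not always log-concave \cite{BBS}.

We give here a proof of the conjecture, and we know of no earlier one.
We start from the method by which Thibon \cite{Th} counted unimodal
permutations by cycle type. A specialization of the alphabet turns the cycle
enumerator into an infinite product, from which a cycle length is excluded
by deleting a factor. With the alphabet suited to descents, this leads to a
known Eulerian recurrence with an inhomogeneous term. The new step is a
quantitative form of Rolle's theorem which absorbs that term.

For a nonempty subset $S$ of $\SG_n$, let
$$
A_S(t)=\sum_{\sigma\in S}t^{\des(\sigma)}\,,
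$$
where $\des(\sigma)$ is the number of $i$ such that $\sigma(i)>\sigma(i+1)$.
We write $D_n(t)$ for this polynomial when $S$ is the set of derangements
(permutations without fixed points), and $C_n(t)$ when $S$ is the set of
$n$-cycles.

\begin{theorem}\label{th:D}
For every $n\ge 2$, all the zeros of $D_n(t)$ are real. They are simple,
except in the case of $D_4(t)=t(t+2)^2$.
\end{theorem}

By Newton's inequalities, the coefficients of $D_n$ are therefore log-concave.
Fixed points can also be put back:

\begin{corollary}\label{cor:fix}
The descent polynomial of the permutations of $\SG_n$ having exactly $j$
fixed points ($0\le j\le n$, $j\ne n-1$) has only real zeros.
\end{corollary}

The argument is not tied to derangements, and it also yields

\begin{theorem}\label{th:C}
For every $n\ge 1$, all the zeros of $C_n(t)$ are real.
\end{theorem}

\begin{corollary}\label{cor:class}
Let $S$ be the conjugacy class of cycle type $(1^{a_1}2^{a_2}\cdots n^{a_n})$.
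If $a_r\le 1$ for all $r\ge 2$, then $A_S(t)$ has only real zeros.
\end{corollary}

The hypothesis cannot be dropped, as the class $(2,2)$ has
$A_S(t)=t+t^2+t^3$. Arbitrary unions of classes without short cycles are
treated in Section \ref{sec:long}.

\section{Background}

Our notation for symmetric functions follows \cite{Mcd}. The descent set of
a permutation $\sigma\in\SG_n$ is encoded by a composition $I$ of $n$, with
$l(I)=\des(\sigma)+1$ parts, and $r_I$ is the corresponding ribbon Schur
function. For a partition $\alpha=(1^{a_1}2^{a_2}\cdots)$, set
$$
L_\alpha=\prod_{r\ge1}h_{a_r}\circ\ell_r\,,\qquad
\ell_r=\frac1r\sum_{d|r}\mu(d)\,p_d^{r/d}\,,
$$
where $\circ$ is plethysm. The method of \cite{Th} rests on the next two
results.

\begin{theorem}[{\rm Gessel--Reutenauer \cite{GR}}]\label{th:GR}
There are exactly $\<r_I,L_\alpha\>$ permutations with descent composition
$I$ and cycle type $\alpha$.
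\end{theorem}

\begin{theorem}[{\rm Scharf--Thibon \cite{ST}}]\label{th:ST}
The series ${\cal L}(X,Y)=\sum_\alpha p_\alpha(X)L_\alpha(Y)$ is invariant
under the exchange of the alphabets $X$ and $Y$.
\end{theorem}

In \cite{Th}, $Y$ is the virtual alphabet $1-q$, which selects the hooks.
We take instead $Y=k$, the alphabet made of $k$ copies of $1$, so that
$p_r(k)=k$ for all $r$. The identity which replaces the hook expansion is
$$
h_n(kX)=\sum_I\binom{k+n-l(I)}{n}\,r_I(X)
$$
(see \cite{Ge}). Since $\<h_n(kX),L_\alpha(X)\>=L_\alpha(k)$, Theorem
\ref{th:GR} gives, for any union $S$ of conjugacy classes of $\SG_n$,
\begin{equation}\label{eq:S}
\frac{tA_S(t)}{(1-t)^{n+1}}=\sum_{k\ge0}f_S(k)\,t^k\,,\qquad
f_S(k)=\sum_{\alpha}L_\alpha(k)\,,
\end{equation}
the last sum being over the cycle types occurring in $S$. Moreover,
\begin{equation}\label{eq:prod}
L_\alpha(k)=\prod_{r}\binom{\ell_r(k)+a_r-1}{a_r}\,,\qquad
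{\cal L}(X,k)=\prod_{r\ge1}(1-p_r)^{-\ell_r(k)}\,.
\end{equation}

Now let $X$ be a single variable $z$. As $\ell_r(z)=0$ for $r\ge2$, Theorem
\ref{th:ST} gives
$$
{\cal L}(z,k)=\sum_\alpha k^{l(\alpha)}L_\alpha(z)=\frac1{1-kz}\,.
$$
Write $d_n(k)$ for $f_S(k)$ when $S$ is the set of derangements, with $d_0=1$
and $d_1=0$. Deleting the first factor of the product in (\ref{eq:prod}),
we get
\begin{equation}\label{eq:der}
\sum_{n\ge0}d_n(k)z^n=\frac{(1-z)^k}{1-kz}\,,\qquad\mbox{that is,}\qquad
d_n=k\,d_{n-1}+(-1)^n\binom kn\,.
\end{equation}
Formulas (\ref{eq:S})--(\ref{eq:der}) are known, see \cite{GR,DMP,Fu}.
The last one is equivalent to the recurrence
\begin{equation}\label{eq:rec}
D_n=(1+(n-1)t)D_{n-1}+t(1-t)D_{n-1}'+(-1)^nt^{n-1}\qquad(n\ge3)
\end{equation}
used in \cite{FLZ}.

For a nonzero real polynomial $f$, define the polynomial $Wf$ by
$$
\sum_{k\ge0}f(k)t^k=\frac{(Wf)(t)}{(1-t)^{\deg f+1}}\,.
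$$

\begin{theorem}[{\rm Wagner \cite{Wa}}]\label{th:W}
If all the zeros of $Wf$ and of $Wg$ are real and nonpositive, then so are
those of $W(fg)$.
\end{theorem}

This reduces the two corollaries to the two theorems. Indeed,
$W\binom{k+j-1}{j}$ is equal to $t$ for $j\ge1$ and to $1$ for $j=0$.
By (\ref{eq:prod}), the polynomial $f_S$ is $\binom{k+j-1}{j}d_{n-j}(k)$ in
Corollary \ref{cor:fix}. In Corollary \ref{cor:class}, it is the product of
$\binom{k+a_1-1}{a_1}$ by some of the $\ell_r(k)$, and $W\ell_r=tC_r(t)$.

\section{Proof of Theorem \ref{th:D}}

We use the variables
$$
u=\frac t{t-1}\,,\qquad v=1-u=\frac1{1-t}\,.
$$
When $t$ decreases from $0$ to $-\infty$, $u$ increases from $0$ to $1$.
For $0\le j\le n$,
\begin{equation}\label{eq:basis}
\sum_{k\ge0}\binom{k+n-j}{n}t^k=\frac{t^j}{(1-t)^{n+1}}=(-u)^jv^{n+1-j}\,.
\end{equation}
Hence, if $f$ has degree $n$, the series $F_f=\sum_{k\ge0}f(k)t^k$ is a
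polynomial in $u$ of degree at most $n+1$. By (\ref{eq:S}), $A_S(t)$ has only
real zeros as soon as $F_{f_S}$ has. Multiplication of $f$ by $k$
corresponds to the operator
$$
\theta=t\frac d{dt}=uv\,\frac d{du}\,.
$$

Fix $e\in\{1,2\}$, and set
$$
\omega=u^2v^e\,,\qquad V=u^2v^2\,.
$$
Let $E_n$ be the space of real polynomials in $u$ of degree at most $n+1$
which are divisible by $\omega$. Clearly, $\theta E_n\subset E_{n+1}$.
We say that $F$ has {\em amplitude} $a>0$ in $E_n$ if $F\in E_n$ and there
are $N=n-e$ points
$$
0<r_1<r_2<\cdots<r_N<1
$$
at which the signs of $F$ alternate and $|F(r_i)|\ge aV(r_i)$. In that case
$F/\omega$, whose degree is at most $N-1$, has $N-1$ distinct zeros in
$(0,1)$. In particular, $F$ has only real zeros.

\begin{lemma}\label{lem}
Suppose that $F$ has amplitude $a$ in $E_n$.

{\rm (i)} If $G\in E_n$ and $|G|\le bV$ on $[0,1]$, with $b<a$, then $F+G$
has amplitude $a-b$ in $E_n$.

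{\rm (ii)} If $n\ge9$, then $\theta F$ has amplitude $\frac{14}{11}a$ in
$E_{n+1}$.
\end{lemma}

\noindent{\it Proof.} Part (i) is immediate, with the same points $r_i$.
For (ii), we compare derivatives by interpolation, as in the classical proofs
of inequalities of Bernstein--Markov type (cf.\ \cite{DS}). The polynomial
$$
R=\omega\prod_{i=1}^N(u-r_i)
$$
has degree $n+2$. By Rolle's theorem, $R'$ has a zero in each of the $N+1$
open intervals into which the $r_i$ cut $(0,1)$. Choose one in each interval,
say $\tau_0<\cdots<\tau_N$. The numbers $R(\tau_j)$ are nonzero, and their
signs alternate.

Any $G\in E_{n+1}$ has a partial fraction expansion
$$
\frac GR=c+\sum_{i=1}^N\frac{G(r_i)}{R'(r_i)}\,\frac1{u-r_i}\,.
$$
Differentiating at one of the points $\tau=\tau_j$, where $R'$ vanishes,
we obtain
\begin{equation}\label{eq:interp}
(\theta G)(\tau)=-\tau(1-\tau)R(\tau)
\sum_{i=1}^N\frac{G(r_i)}{R'(r_i)}\,\frac1{(\tau-r_i)^2}\,.
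\end{equation}
The signs of $F(r_i)$ and of $R'(r_i)$ both alternate, so that for $G=F$ all
the terms of this sum have the same sign, which does not depend on $\tau$.
This has two consequences. First, the signs of the $(\theta F)(\tau_j)$
alternate. Second, $|(\theta F)(\tau)|\ge|(\theta G)(\tau)|$ for every
$G\in E_{n+1}$ such that $|G(r_i)|\le|F(r_i)|$ for all $i$.

We apply this to $G=aV\phi$, where $\phi$ is a polynomial of degree at most
$7$ with $|\phi|\le1$ on $[0,1]$. This is allowed, since
$\deg G\le 11\le n+2$. We have
$$
\theta(V\phi)=V\cdot\big(2(1-2u)\phi+uv\,\phi'\big)\,.
$$
Let $s=\min(\tau,1-\tau)$. The choice $\phi=1$ gives
$$
|(\theta F)(\tau)|\ge(2-4s)\,aV(\tau)\,.
$$
Next, take $\phi(u)=T_7\big((u-\tau)/(1-s)\big)$, where $T_7$ is the Chebyshev
polynomial. Then $|\phi|\le1$ on $[0,1]$, $\phi(\tau)=0$ and
$|\phi'(\tau)|=7/(1-s)$, whence
$$
|(\theta F)(\tau)|\ge7s\,aV(\tau)\,.
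$$
Finally, $\max(2-4s,7s)\ge14/11$ for every $s$. \qed

\medskip

Let us write $F_n$ for $F_{d_n}$. Two applications of (\ref{eq:der}) give
$$
d_n=k^2d_{n-2}+(-1)^{n-1}(n-1)\binom{k+1}{n}\,,
$$
and by (\ref{eq:basis}) this reads
\begin{equation}\label{eq:two}
F_n=\theta^2F_{n-2}+(n-1)\,u^{n-1}v^2\qquad(n\ge3)\,.
\end{equation}
The last term is bounded by $(n-1)V$ on $[0,1]$. We take $e=2$ for odd $n$
and $e=1$ for even $n$, and we claim that
\begin{equation}\label{eq:claim}
\mbox{$F_n$ has amplitude $4n$ in $E_n$, for all $n\ge9$.}
\end{equation}
If $n\ge11$ and the claim holds for $n-2$, then by (\ref{eq:two}) and Lemma
\ref{lem}, $F_n$ has amplitude
$$
\Big(\frac{14}{11}\Big)^24(n-2)-(n-1)\ \ge\ \frac{32(n-2)}5-(n-1)\ \ge\ 4n\,.
$$
It remains to examine $n\le10$.

We have $D_2=t$, $D_3=2t$ and $D_4=t(t+2)^2$. Recurrence (\ref{eq:rec})
gives the following coefficients of $D_n(t)/t$, in increasing degree.
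\begin{center}\small
\begin{tabular}{r|l|l}
$n$ & coefficients & test points\\ \hline
5 & 8, 24, 12 & $-1$\\
6 & 16, 104, 120, 24, 1 & $-\frac12,\,-1,\,-10$\\
7 & 32, 392, 896, 480, 54 & $-\frac14,\,-1,\,-4$\\
8 & 64, 1368, 5544, 5984, 1764, 108, 1 &
    $-\frac1{10},\,-\frac12,\,-2,\,-10,\,-50$\\ \hline
9 & \multicolumn{2}{l}{128, 4552, 30384, 57640, 34520, 6048, 224}\\
10 & \multicolumn{2}{l}{256, 14680, 153400, 470504, 495320, 180416,
     19936, 448, 1}
\end{tabular}
\end{center}
For $5\le n\le8$, the signs of $D_n(t)/t$ at $0$, at the test points and at
$-\infty$ alternate. This exhibits as many distinct negative zeros as the
degree.

For $n=9$ and $n=10$, the coefficients and (\ref{eq:basis}) show that
$F_n\in E_n$. The quotient
$$
\frac{F_n}V=\frac{D_n(t)}{t(1-t)^{n-3}}
$$
takes the following values, rounded toward zero.
$$
\begin{array}{c|ccccccc}
t&0&-\frac1{10}&-\frac13&-1&-3&-10&-\infty\\ \hline
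F_9/V&128&-43&45&-46&47&-50&224
\end{array}
$$
$$
\begin{array}{c|ccccccccc}
t&0&-\frac1{20}&-\frac14&-\frac12&-2&-4&-10&-100&-\infty\\ \hline
F_{10}/V&256&-106&122&-112&87&-144&103&-155&+\infty
\end{array}
$$
The extreme entries are limits. Replacing $0$ and $-\infty$ by nearby points
of the negative axis, we get the required $7$ and $9$ points. This proves
(\ref{eq:claim}).

Thus, for $n\ge9$, $D_n(t)/t$ has $n-e-1$ distinct negative zeros. Since
$F_n\in E_n$, its degree is at most $n-e-1$, and the theorem follows. \qed

\section{Proof of Theorem \ref{th:C}}

In this section $e=2$, and $\rho=11/14$. For a monic polynomial
$f=\sum_{i=0}^n\varphi_ik^{n-i}$, set
$$
\|f\|=\sum_{i\ge1}|\varphi_i|\rho^i\,.
$$

\begin{proposition}\label{prop}
Let $f$ be a monic real polynomial of degree $n\ge9$ such that
$$
f(0)=f(1)=f(-1)=0\,,\qquad
\varphi_1=\varphi_2=\varphi_3=\varphi_4=0\,,\qquad \|f\|\le\frac54\,.
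$$
Then $F_f$ has only real zeros.
\end{proposition}

\noindent{\it Proof.} We can write
$$
f=(k^3-k)\sum_{j=0}^{n-3}b_jk^{n-3-j}\,,\qquad
b_j=\varphi_j+\varphi_{j-2}+\varphi_{j-4}+\cdots\,.
$$
By (\ref{eq:basis}), $F_{k^3-k}=6V$. Hence $F_f=6P_{n-3}$, where
$P_j\in E_{j+3}$ is defined by Horner's scheme
$$
P_0=V\,,\qquad P_j=\theta P_{j-1}+b_jV\,.
$$
As $(b_0,\ldots,b_6)=(1,0,1,0,1,\varphi_5,1+\varphi_6)$, we have
$$
P_6=B+\varphi_5\,\theta V+\varphi_6V\,,\qquad B=\frac16F_{k^9-k}\,.
$$
The Eulerian numbers of order $9$ give
$$
\frac BV=\frac{85+2430t+14715t^2+26020t^3+14715t^4+2430t^5+85t^6}{(1-t)^6}\,,
$$
whose values, rounded toward zero, are
$$
\begin{array}{c|ccccccc}
t&0&-\frac1{10}&-\frac13&-1&-3&-10&-\infty\\ \hline
B/V&85&-19&21&-20&21&-19&85
\end{array}
$$
So $B$ has amplitude $19$ in $E_9$. Also, $|\theta V|\le2V$ on $[0,1]$.
By Lemma \ref{lem} and induction on $j\ge6$, $P_j$ has amplitude
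$\rho^{6-j}(19-\Delta_j)$ in $E_{j+3}$, where
$$
\Delta_j=2|\varphi_5|+|\varphi_6|+\sum_{m=7}^j|b_m|\rho^{m-6}\,,
$$
provided that $\Delta_j<19$.

To check this condition, let $\kappa=1/(1-\rho^2)=196/75$, and bound each
$|b_m|$ by $|\varphi_m|+|\varphi_{m-2}|+\cdots$. Then $\varphi_0=1$
contributes at most $\kappa\rho^2<1.62$ to $\Delta_j$. The coefficient of
$|\varphi_5|$ is at most $2+\kappa\rho<13.6\,\rho^5$. For $i\ge6$, that of
$|\varphi_i|$ is at most $\kappa\rho^{i-6}<13.6\,\rho^i$. Therefore
$$
\Delta_j<1.62+13.6\,\|f\|\le18.62\,,
$$
and $P_{n-3}$ has a positive amplitude in $E_n$. \qed

\medskip

For the class of $n$-cycles, $nf_S$ is the monic polynomial
$$
f=n\ell_n(k)=\sum_{d|n}\mu(d)k^{n/d}\,,
$$
which vanishes at $0$, $1$ and $-1$ when $n\ge3$. Its coefficients
$\varphi_i$ belong to $\{0,\pm1\}$, and are zero unless $i=n-n/d$ for a
divisor $d$ of $n$. If $n\ge9$ and $n\ne10$, this forces $i=0$ or $i\ge6$,
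so that
$$
\|f\|\le\frac{\rho^6}{1-\rho}<1.1\,.
$$
If $n=10$, then $\|f\|=\rho^5+\rho^8+\rho^9<1$. Proposition \ref{prop}
therefore applies for all $n\ge9$.

For smaller $n$, formula (\ref{eq:S}) gives $C_1=1$, $C_2=t$, $C_3=2t$,
$C_4=3t(1+t)$, $C_5=6t(1+t)^2$, and
\begin{align*}
C_6&=t\,(9+53t+47t^2+11t^3)\,,\\
C_7&=6t\,(3+28t+58t^2+28t^3+3t^4)\,,\\
C_8&=30t\,(1+18t+65t^2+65t^3+18t^4+t^5)\,.
\end{align*}
The last three are settled by sign changes as before, with the test points
$(-\frac12,-2)$, $(-\frac13,-1,-3)$ and $(-\frac1{10},-\frac12,-2,-10)$
respectively. \qed

\section{Further comments}

\subsection{Permutations with long cycles}\label{sec:long}

The hypotheses of Proposition \ref{prop} are stable under convex
combinations. This allows us to mix conjugacy classes freely, as long as their
cycles are not too short.

\begin{theorem}
Let $S$ be any nonempty union of conjugacy classes of $\SG_n$ in which all
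cycles have length at least $9\ln n$. Then $A_S(t)$ has only real zeros.
\end{theorem}

\noindent{\it Proof.} We may assume $n\ge2$. Then $n\ge9\ln n$ forces
$n\ge31$, and every cycle length $r$ occurring in $S$ satisfies $r\ge31$
and $\rho^{r/2}\le1/n$. Let $\alpha$ be a cycle type occurring in $S$, and
$z_\alpha=\prod_rr^{a_r}a_r!$. By (\ref{eq:prod}),
$$
z_\alpha L_\alpha(k)=\prod_r\prod_{i=0}^{a_r-1}\big(r\ell_r(k)+ri\big)
$$
is a product of at most $n/31$ monic factors, and it vanishes at $0$ and
$\pm1$. Each factor $g=r\ell_r(k)+ri$ is the sum of $k^r$ and of terms of
degree at most $r/2$, and
$$
\|g\|\le\frac{\rho^{r/2}}{1-\rho}+n\rho^r<\frac6n\,.
$$
Since $1+\|gg'\|\le(1+\|g\|)(1+\|g'\|)$, we obtain
$\|z_\alpha L_\alpha\|\le\exp(6/31)-1<1/4$. Each $z_\alpha L_\alpha(k)$ thus
satisfies the hypotheses of Proposition \ref{prop}, and $f_S$ is a positive
multiple of a convex combination of these polynomials. \qed

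\subsection{Short cycles}

The failure observed for the class $(2,2)$ is not peculiar to involutions.
For the class $(3,3)$, formulas (\ref{eq:S}) and (\ref{eq:prod}) give
$$
A_S(t)=t\,(3+15t+21t^2+t^3)\,,
$$
and the cubic factor has discriminant $-8640$.

On the other hand, one may delete the first $r$ factors of the product in
(\ref{eq:prod}), which amounts to forbidding all cycles of length at most
$r$. The resulting descent polynomial has only real zeros when $r=1$, when
$n/2\le r<n$, and when $9\ln n\le r+1\le n$, by the three results above. We have
not decided the remaining cases.

\end{document}
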